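\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Wave Strichartz estimates on asymptotically conic manifolds]{A short proof of the global Strichartz estimates for the wave equation on nontrapping asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of J.~Zhang's global-in-time Strichartz estimates for the wave equation on nontrapping asymptotically conic manifolds, endpoint included. It uses no description of the spectral measure and no long-time parametrix. Starting from local energy decay, we gain half an angular derivative by an energy identity, which allows us to treat dyadic angular frequencies separately. For each of them, the substitution $t=\tan\sigma$ reduces the global estimate to the standard short-time semiclassical one.
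\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Result}

Let $(M^\circ,g)$ be a complete Riemannian manifold of dimension $n$ and let $\HH=-\Delta_g$. Strichartz estimates bound a solution of $\partial_t^2u+\HH u=0$ in $L^q_tL^p_z$ by Sobolev norms of its data. On $\R^n$ they hold for all time, by the work of Strichartz \cite{Str}, Ginibre--Velo \cite{GV} and Keel--Tao \cite{KT}. For smooth metrics they hold locally in space and time; see Kapitanski \cite{Kap} and Mockenhaupt--Seeger--Sogge \cite{MSS}. Smith--Sogge \cite{SS} showed how local energy decay joins the local estimates to the Euclidean ones when $g$ is flat outside a compact set. Metcalfe--Tataru \cite{MT} treated asymptotically flat metrics with a global parametrix.

This paper concerns asymptotically conic manifolds. Thus $M^\circ$ is the interior of a compact manifold $M$ with connected boundary $Y$, and in a collar neighborhood of $Y$
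\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}=dr^2+r^2h(1/r),\qquad r=1/x.
\]
Here $x$ is a boundary defining function and $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. The manifold is nontrapping if every geodesic tends to $Y$ in both directions. We write $\dot H^s=\HH^{-s/2}L^2(M^\circ)$, and we call $(q,p)\in[2,\infty]^2$ admissible if
\begin{equation}\label{adm}
\frac2q+\frac{n-1}p\le\frac{n-1}2,\qquad (q,p,n)\ne(2,\infty,3).
\end{equation}
Our purpose is to give a simpler proof of the following theorem of Zhang \cite[Theorem 1.1]{Zh}.

\begin{theorem}[Global-in-time Strichartz estimates]\label{main}
Let $(M^\circ,g)$ be nontrapping and asymptotically conic, with $n\ge3$. Let $(q,p)$ and $(\tilde q,\tilde p)$ be admissible pairs such that
\begin{equation}\label{gap}
\frac1q+\frac np=\frac n2-s=\frac1{\tilde q'}+\frac n{\tilde p'}-2 .
\end{equation}
If $\partial_t^2u+\HH u=F$ on $I\times M^\circ$, where $I\subseteq\R$ is any interval containing $0$, and $(u,\partial_tu)|_{t=0}=(u_0,u_1)$, then
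\[
\|u\|_{L^q(I;L^p)}+\|u\|_{C(I;\dot H^s)}\lesssim\|u_0\|_{\dot H^s}+\|u_1\|_{\dot H^{s-1}}+\|F\|_{L^{\tilde q'}(I;L^{\tilde p'})},
\]
with a constant independent of $I$.
\end{theorem}

\begin{remark}
Condition \eqref{gap} forces $0\le s\le1$ and $p,\tilde p<\infty$. When $F=0$ we prove the estimate without reference to $(\tilde q,\tilde p)$, for all admissible pairs other than $(2,\infty)$ and $(\infty,\infty)$. Those two fail already on $\R^n$; see \cite{GLNY} for the first.
\end{remark}

The difficulty lies at infinity. The end need not be close to Euclidean, and it may contain conjugate points arbitrarily far out. These can spoil the dispersive estimate; see Jia--Zhang \cite{JZ}. The proof in \cite{Zh} rests on the microlocalized spectral measure of Hassell--Zhang \cite{HZ}, and through it on the Legendre distribution constructions of Hassell--Wunsch \cite{HW} at high energy and Guillarmou--Hassell--Sikora \cite{GHS} at low energy. It also uses Gaussian heat kernel bounds and a spectral multiplier theorem. A second route, due to Bouclet--Mizutani \cite{BM} for the Schr\"odinger equation, combines resolvent bounds with Isozaki--Kitada parametrices and propagation estimates at both high and low energy.

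We need none of these constructions. The nontrapping hypothesis enters only through the weighted $L^2$ estimate \eqref{BR}, and the only oscillatory integral is the short-time WKB approximation on $\R^n$.

Here is the idea. On an exact cone, a unit speed geodesic with angular momentum $R$ satisfies $r^2=R^2+(t-t_0)^2$. Its projection to $Y$ has speed $R/r^2$, and hence total length $\pi$ whatever $R$ is. We use this twice. First, the identity $\int Rr^{-2}dt=\pi$ suggests that $r^{-1}|D_y|^{1/2}u$ is square integrable in spacetime. We prove this by differentiating a quadratic form in $r$ (Proposition \ref{ang}). It is exactly what is needed to commute the equation with cutoffs on $Y$ and with a dyadic decomposition in the angular frequency. Second, arclength $\sigma$ on $Y$ is given by $t-t_0=R\tan\sigma$. With $\sigma$ as the time variable, a wave of angular momentum about $R$ solves a semiclassical equation with bounded symbol on an interval of length $\pi$ (Proposition \ref{far}). Conjugate points do no harm, since that interval is a finite union of short ones.

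Several ingredients have earlier sources. On $\R^n$ the angular gain is due to Hoshiro and to Sugimoto; see Fang--Wang \cite{FW} and the references there. Hassell--Tao--Wunsch \cite[Lemma 10.5]{HTW} proved a microlocal half-angular Morawetz estimate for the Schr\"odinger equation in the present geometry. Energies differentiated in $r$ are a familiar tool for resolvent bounds \cite{CV,Da}. The use of local estimates on dyadic shells follows \cite{MT,Mi}, and the subdivision into short intervals follows \cite{BGT}. Our change of variables is modeled on Friedlander's compactification \cite{Fr} and on the lens transform \cite{Tao}. Estimates uniform in the angular momentum are also summed over angular blocks in the recent work \cite{DC} on the Dirac--Coulomb equation.

Section 2 lists the results we quote. Section 3 contains the $L^2$-estimates, and Section 4 the semiclassical Strichartz estimates in coordinates. Theorem \ref{main} is proved in Section 5.

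\section{Local energy decay and standard inequalities}

Until Section \ref{sec:hom} we fix a pair $(q,p)$ with
\begin{equation}\label{sharp}
2\le q,p<\infty,\qquad \frac2q=(n-1)\Big(\frac12-\frac1p\Big),
\end{equation}
and we put
\[
\gamma=n\Big(\frac12-\frac1p\Big)-\frac1q=\frac{n+1}2\Big(\frac12-\frac1p\Big)=\frac12+\frac1q-\frac1p .
\]
Note that $n(\frac12-\frac1p)\le\frac n{n-1}<2$. We write $D=-i\partial$ and $\jb r=(1+r^2)^{1/2}$. A norm without subscript is the $L^2$ norm in time and space together. Constants never depend on the parameter $\hbar\in(0,1]$. A function has \emph{time frequency $\hbar^{-1}$} if its Fourier transform in $t$ is supported in $[\hbar^{-1},2\hbar^{-1}]$. Every time-independent operator preserves this property.

\subsection{Estimates on the manifold}
The limiting absorption principle on a nontrapping asymptotically conic manifold with $n\geq3$ gives
\begin{equation}\label{BR}
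\|\jb r^{-1}(1+\HH)^{1/4}e^{it\HH}f\|\lesssim\|f\|_{L^2};
\end{equation}
see Bouclet--Royer \cite[Corollary 1.4]{BR}. Suppose $f=1_{[\lambda,2\lambda]}(\sqrt\HH)f$. By Plancherel's theorem, the measure $\jb r^{-1}dE_\HH(\mu)f$ has a density $\Psi(\mu)$ with $\int\|\Psi\|_{L^2}^2d\mu\lesssim\jb\lambda^{-1}\|f\|_{L^2}^2$. Since $\jb r^{-1}e^{it\sqrt\HH}f=\int e^{it\tau}\Psi(\tau^2)\,2\tau\,d\tau$, Plancherel's theorem again gives the local energy decay
\begin{equation}\label{led}
\|\jb r^{-1}e^{it\sqrt\HH}f\|\lesssim\min(1,\lambda)^{1/2}\|f\|_{L^2}.
\end{equation}

The Sobolev inequality $\|f\|_{L^{2n/(n-2)}}\lesssim\|\nabla f\|_{L^2}$ holds on $M^\circ$ (see the appendix of \cite{BM}). By Varopoulos' theorem \cite{Va}, it implies $\|e^{-t\HH}\|_{L^1\to L^\infty}\lesssim t^{-n/2}$ and
\begin{equation}\label{sob}
\|f\|_{L^{p_1}}\lesssim\|\HH^{\alpha/2}f\|_{L^{p_0}},\qquad 1<p_0\le p_1<\infty,\quad \alpha=\frac n{p_0}-\frac n{p_1}.
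\end{equation}

We sum over frequencies with Littlewood--Paley theory in the time variable. If $u_j$ has time frequency $2^j$, then
\begin{equation}\label{LP}
\Big\|\sum_ju_j\Big\|_{L^qL^p}^2\lesssim\sum_j\|u_j\|_{L^qL^p}^2 .
\end{equation}
This involves no geometry. The square function in $t$ is bounded on $L^{p'}L^{p'}$ by Fubini's theorem, and hence on $L^{q'}L^{p'}$ by the vector-valued Calder\'on--Zygmund theorem \cite{BCP}. Duality and Minkowski's inequality give \eqref{LP}. Since $q,p\geq2$, \eqref{LP} also holds if instead the supports of the $u_j$ have bounded overlap, or if the $u_j$ have dyadic frequencies in some Euclidean space variables.

\subsection{Semiclassical calculus}
On $\R^{1+n}$ we write $z=(r,y)\in\R\times\R^{n-1}$. The symbols of $\hbar D_t$ and $\hbar D_z$ are $\tau$ and $\zeta=(\xi,\eta)$, and the \emph{spectrum} of a function is the support of its Fourier transform in these variables. Let $\Op$ be the left semiclassical quantization, so that $\Op(a)v$ depends only on the values of $a$ over the spectrum of $v$. If $m$ is a power of $\jb r$, then $S(m)$ is the class of symbols all of whose derivatives are $O(m)$. We use the following facts \cite[Chapters 4 and 9]{Zw}. For $a\in S(m)$ and $a'\in S(m')$,
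\begin{equation}\label{calc}
\|m'\Op(a)v\|\lesssim\|mm'v\|,\qquad \Op(a)\Op(a')-\Op(aa')\in\hbar\Op S(mm').
\end{equation}
If $A$ is a second order differential operator with coefficients in $C_b^\infty$, and $|\partial^\alpha\beta(\zeta)|\le C_\alpha\jb\zeta^{k-|\alpha|}$ for all $\alpha$, then in any dimension
\begin{equation}\label{comm}
\|[\hbar^2A,\beta(\hbar D)]v\|_{L^2}\lesssim\hbar\|\jb{\hbar D}^{k+1}v\|_{L^2}.
\end{equation}
Finally, if $v$ has time frequency $\hbar^{-1}$, Bernstein's inequality in $t$ and Sobolev's inequality in $z$ give
\begin{equation}\label{bern}
\|v\|_{L^qL^p}\lesssim\hbar^{-\gamma-1/2}\|\jb{\hbar D_z}^2v\|.
\end{equation}

\section{$L^2$-estimates}

\subsection{The equation on the end}\label{sec:norm}
Let $f=1_{[\lambda,2\lambda]}(\sqrt\HH)f$ and $u=e^{it\sqrt\HH}f$. A rescaling lets us treat all $\lambda>0$ together. Fix a small $\kappa_0\in(0,1]$ and put
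\[
\kappa=\min(\lambda,\kappa_0),\qquad\hbar=\kappa/\lambda .
\]
Replace $g,t,r$ by $\kappa^2g,\kappa t,\kappa r$, and normalize $\|f\|_{L^2}=1$ in the new metric. Now $u$ has time frequency $\hbar^{-1}$. For $\kappa_0$ small, the set $\{r\ge1\}$ lies in the collar, and there
\begin{equation}\label{metric}
g=dr^2+r^2h_r,\qquad h_r=h(\kappa/r),\qquad -h_r^{-1}\le r\partial_rh_r^{-1}\le h_r^{-1}.
\end{equation}
All derivatives of $h_r^{\pm1}$ with respect to $r\partial_r$ and $\partial_y$ are bounded uniformly in $\kappa$. We have
\begin{equation}\label{led2}
\|\jb r^{-1}u\|+\|\jb r^{-1}\hbar\nabla u\|+\|\jb r^{-1}\hbar^2\HH u\|\lesssim1 .
\end{equation}
Indeed, the rescaling increases the weight $\jb r^{-1}$ by a factor of at most $\kappa^{-1}$, and it multiplies the $L^2_t$ norm by $\kappa^{1/2}$. Since $\kappa\sim\min(1,\lambda)$, \eqref{led} bounds the first and third terms. An integration by parts then bounds the second.

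Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Write the volume form on the end as $J\,dr\,dy$, where $dy$ is a fixed smooth density on $Y$ and $J\sim r^{n-1}$. Set
\[
w=\theta(r)J^{1/2}u,\qquad \dot w=\hbar\partial_tw,\qquad w'=\hbar\partial_rw .
\]
Let $\mathcal A(r)$ be the operator on $L^2(Y,dy)$ with quadratic form $\int_Y|d_yw|_{h_r}^2dy$. Then $J^{1/2}\HH J^{-1/2}$ differs from $D_r^2+r^{-2}\mathcal A$ by a potential of size $O(r^{-2})$. With $V(r)=\hbar^2r^{-2}(1+\mathcal A(r))$, we obtain from \eqref{led2}
\begin{equation}\label{weq}
(\hbar^2D_t^2-\hbar^2D_r^2-V)w=\hbar E,\qquad \|rE\|+\|r^{-1}w\|+\|r^{-1}w'\|\lesssim1 .
\end{equation}
Here $E$ collects the potential terms and the commutator with $\theta$. By \eqref{metric}, in the sense of quadratic forms,
\begin{equation}\label{rep}
r^{-1}V\le-\partial_rV\le3r^{-1}V .
\end{equation}

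\subsection{The gain of angular derivatives}
Let $H^k_\hbar$ be the semiclassical Sobolev spaces on $Y$. For $0\le k\le1$ their norms are equivalent to $\|(1+r^2V)^{k/2}\cdot\|_{L^2(Y)}$, uniformly in $r$, by interpolation.

\begin{proposition}\label{ang}
We have $\|r^{-3/2}w\|_{L^2_{t,r}H^1_\hbar}+\|r^{-1}w\|_{L^2_{t,r}H_\hbar^{1/2}}\lesssim1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Morawetz estimate.} With inner products in $L^2(Y)$, let
\[
e(t,r)=\jb{\dot w,\dot w}+\jb{w',w'}-\jb{Vw,w}.
\]
By \eqref{weq},
\[
\partial_re=-\jb{(\partial_rV)w,w}+2\partial_t\re\jb{w',\dot w}+2\re\jb{E,w'} .
\]
Integrate over $[-t_1,t_1]\times[1,r_1]$. The second term on the right contributes $O(1)$ by conservation of energy, and the third contributes at most $2\|rE\|\|r^{-1}w'\|\lesssim1$. Thus
\begin{equation}\label{flux}
\int_{-t_1}^{t_1}e(t,r_1)\,dt=-\int_{-t_1}^{t_1}\!\int_1^{r_1}\jb{(\partial_rV)w,w}\,dr\,dt+O(1).
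\end{equation}
As the energy is finite, the left side is integrable in $r_1$, so it tends to zero along a sequence $r_1\to\infty$. Using \eqref{rep} and then letting $t_1\to\infty$, we get
\begin{equation}\label{mor}
\iint\jb{Vw,w}\,\frac{dr}r\,dt\lesssim1 .
\end{equation}
Together with $\|r^{-1}w\|\lesssim1$, this is the first estimate. It also shows that both sides of \eqref{flux} are $O(1)$, and that $\int\jb{Vw,w}dt\le1$ along some sequence $r_j\to\infty$. Therefore
\begin{equation}\label{rj}
\int_\R\big(\jb{\dot w,\dot w}+\jb{w',w'}\big)(t,r_j)\,dt\lesssim1 .
\end{equation}

\emph{Step 2: half a derivative.} Let $B=V^{1/2}=\frac2\pi\int_0^\infty V(V+\mu^2)^{-1}d\mu$. By \eqref{rep} we may differentiate this integral as a quadratic form on $H^{1/2}(Y)$, and
\begin{equation}\label{sqrt}
\begin{split}
-\partial_rB&=\frac2\pi\int_0^\infty\mu^2(V+\mu^2)^{-1}(-\partial_rV)(V+\mu^2)^{-1}d\mu\\
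&\ge\frac2{\pi r}\int_0^\infty\mu^2V(V+\mu^2)^{-2}d\mu=\frac B{2r}.
\end{split}
\end{equation}
From now on, inner products are taken in the subspace of $L^2(\R\times Y)$ of functions with time frequency $\hbar^{-1}$. There $T=\hbar D_t$ commutes with $B$, and $1\le T\le2$. By \eqref{led} for the data $\HH^kf$ and elliptic regularity, $w$ is a smooth function of $r$ with values in every $H^k(\R\times Y)$. Define
\[
\Phi(r)=\jb{(T+B)^{-1}w',w'}+\jb{(T-B)w,w}.
\]
Equation \eqref{weq} reads $\hbar\partial_rw'=\hbar E-(T+B)(T-B)w$. Hence the terms $\pm2\hbar^{-1}\re\jb{(T-B)w,w'}$ in $\partial_r\Phi$ cancel. Writing $\tilde w=(T+B)^{-1}w'$ and using \eqref{sqrt}, we are left with
\[
\begin{split}
\partial_r\Phi&=-\jb{(\partial_rB)\tilde w,\tilde w}-\jb{(\partial_rB)w,w}+2\re\jb{E,\tilde w}\\
&\ge\frac1{2r}\jb{Bw,w}-2|\jb{E,\tilde w}| .
\end{split}
\]
Now $\Phi(1)=0$, while $\Phi(r_j)\le C$ by \eqref{rj}. Also $\int|\jb{E,\tilde w}|dr\le\|rE\|\|r^{-1}w'\|\lesssim1$. So $\int r^{-2}\jb{rBw,w}dr\lesssim1$. Since $(1+r^2V)^{1/2}\le1+rB$, the second estimate follows.
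\end{proof}

\section{Semiclassical Strichartz estimates}

This section takes place in Euclidean space. We consider operators
\[
P=\hbar^2\Big(D_t^2-\sum D_jg^{jk}(z)D_k\Big),\qquad G(z,\zeta)=\sum g^{jk}(z)\zeta_j\zeta_k,
\]
with real symmetric coefficients. Constants depend on the coefficients only through the stated bounds.

\subsection{Local estimates}
The three lemmas here are standard; compare \cite{BGT} and \cite{KoT}. We include proofs to make their uniformity clear.

\begin{lemma}\label{short}
Let $K$ be a compact subset of an open set $\Omega\subset\R^n$, and let $I$ be a bounded interval. Let $a(\sigma,z,\zeta)$ be real, smooth and bounded in $S(1)$ for $\sigma\in I$, with $\partial_\eta^2a\ge c>0$ for $\zeta\in\Omega$. If each $W(\sigma)$ has spectrum in $K$, then
\[
\|W\|_{L^q(I;L^p)}\lesssim\hbar^{-\gamma}\big(\|W\|_{L^2(I;L^2)}+\hbar^{-1}\|(\hbar D_\sigma-\Op(a))W\|_{L^2(I;L^2)}\big).
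\]
\end{lemma}

\begin{proof}
We may replace $\Op(a)$ by the Weyl quantization, which differs from it by $O(\hbar)$ on $L^2$. Let $U(\sigma,\sigma')$ be the resulting unitary propagator. Let $\chi=\chi(\hbar D_z)$ have a real symbol in $C_c^\infty(\Omega)$ equal to $1$ on $K$. For $|\sigma-\sigma'|\le\delta$ with $\delta$ small, the WKB construction \cite[Section 10.2]{Zw} writes $U(\sigma,\sigma')\chi$ as an operator with kernel
\[
(2\pi\hbar)^{-n}\int e^{i(\phi(\sigma,\sigma',z,\zeta)-z'\cdot\zeta)/\hbar}\,b(\sigma,\sigma',z,\zeta)\,d\zeta,
\]
plus an error $O(\hbar^n)$ on $L^2$. Here $b\in S(1)$ is supported where $\zeta\in\operatorname{supp}\chi$. The eikonal equation $\partial_\sigma\phi=a(\sigma,z,\partial_z\phi)$ gives, with all $\zeta$-derivatives,
\[
\phi=z\cdot\zeta+\int_{\sigma'}^\sigma a(\mu,z,\zeta)\,d\mu+O(|\sigma-\sigma'|^2).
\]
Stationary phase in $\eta$ therefore bounds the kernel by $C\hbar^{-n}(\hbar/|\sigma-\sigma'|)^{(n-1)/2}$. Placed between compactly supported frequency cutoffs, the error is $O(1)$ from $L^1$ to $L^\infty$. Hence
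\[
\|\chi U(\sigma,\sigma')\chi\|_{L^1\to L^\infty}\lesssim\hbar^{-\frac{n+1}2}|\sigma-\sigma'|^{-\frac{n-1}2}.
\]
The theorem of Keel--Tao \cite{KT} says that a uniformly bounded family $U(\sigma)$ on $L^2$ with $\|U(\sigma)U(\sigma')^*\|_{L^1\to L^\infty}\le L|\sigma-\sigma'|^{-(n-1)/2}$ maps $L^2$ to $L^qL^p$ with norm $O(L^{1/2-1/p})$, for all pairs \eqref{sharp}. So $\chi U(\cdot,\sigma')$ maps $L^2$ to $L^q(I';L^p)$ with norm $O(\hbar^{-\gamma})$ whenever $\sigma'\in I'\subset I$ and $|I'|\le\delta$. Apply Duhamel's formula to $W=\chi W$ from time $\sigma'$, average over $\sigma'\in I'$, and cover $I$ by finitely many such intervals.
\end{proof}

\begin{lemma}\label{factor}
Let $m=1$ or $m=\jb r$, and let each $g^{jk}$ be a constant plus an element of $S(m^{-2})$. Let $v$ have spectrum in $[1,2]\times K$, where $K$ is compact and $G\ge c>0$ for $\zeta$ near $K$. Then
\[
\|m(\hbar D_t-\Op(\sqrt G))v\|\lesssim\hbar\|m^{-1}v\|+\|mPv\| .
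\]
\end{lemma}

\begin{proof}
Take $\chi(\tau,\zeta)\in C_c^\infty$, equal to $1$ near $[1,2]\times K$ and supported close to it, and let $e=\chi/(\tau+\sqrt G)\in S(1)$. On $v$, the operator $P$ acts as a Fourier multiplier plus an element of $\Op S(m^{-2})$, and its symbol is $\tau^2-G$ modulo $\hbar S(m^{-2})$. Composition with a Fourier multiplier on the right is exact. So by \eqref{calc},
\[
\Op(e)Pv=\Op(\tau-\sqrt G)v+\hbar\Op(e_1)v,\qquad e_1\in S(m^{-2}),
\]
and the estimate follows from \eqref{calc}.
\end{proof}

\begin{lemma}\label{local}
Let $(g^{jk})\in C_b^\infty$ be uniformly positive definite. If $v$ has time frequency $\hbar^{-1}$, then
\[
\|v\|_{L^qL^p}\lesssim\hbar^{-\gamma}N,\qquad N=\|v\|+\hbar^{-1}\|Pv\| .
\]
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity in $\zeta$, with one piece supported in $|\zeta|\le\delta$, one in $|\zeta|\ge1/\delta$, and each of the others in a compact set on which some coordinate $\zeta_j$ does not vanish. By \eqref{comm} these multipliers increase $N$ by at most a constant factor, so we may treat the pieces separately.

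For the first two, $|\jb{Pv,v}|\ge\frac12\|v\|^2$ if $\delta$ is small. By elliptic regularity in $z$, $\|\jb{\hbar D_z}^2v\|\lesssim\|v\|+\|Pv\|\lesssim\hbar N$, and \eqref{bern} applies.

For the others, relabel the coordinates so that $\zeta_j=\xi$. The Hessian of $\sqrt G$ in $\zeta$ is nonnegative with kernel $\R\zeta$, so $\partial_\eta^2\sqrt G\gtrsim1$ near the spectrum. Apply Lemma \ref{short} on each interval $[k,k+1]$, with $a$ a cutoff of $\sqrt G$. Then sum the squares and use Lemma \ref{factor} with $m=1$.
\end{proof}

\subsection{Bounded angular momentum}
This is the step in which time is compactified. We write $A=\sum D_{y_j}h^{jk}(r,y)D_{y_k}$.

\begin{proposition}\label{far}
Let $P=\hbar^2(D_t^2-D_r^2-\jb r^{-2}A)$, where $(h^{jk})\in C_b^\infty(\R^n)$ is uniformly positive definite. There is $\epsilon>0$ such that, if $v$ has time frequency $\hbar^{-1}$ and spectrum in $\{|\eta|\le\epsilon\}$, then
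\[
\|\jb r^{-2/q}v\|_{L^qL^p}\lesssim\hbar^{-\gamma}N,\qquad N=\|\jb r^{-1}v\|+\hbar^{-1}\|\jb rPv\| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to first order.} Choose $\epsilon\le\frac12$ so small that $\hbar^2A$ has norm at most $\frac14$ on the functions in $L^2_y$ with spectrum in $\{|\eta|\le\epsilon\}$. Let $\chi\in C_c^\infty((\frac14,4))$ equal $1$ on $[\frac12,3]$, and put
\[
v_\pm=\chi(\pm\hbar D_r)v,\qquad v_0=v-v_+-v_- .
\]
By \eqref{calc}, $[P,\chi(\pm\hbar D_r)]$ acts on $v$ as an element of $\hbar\Op S(\jb r^{-2})$. So replacing $v$ by any of the three pieces increases $N$ by at most a constant factor.

On the spectrum of $v_0$ we have $|\tau^2-\xi^2|\ge\frac12\jb\xi^2$, so
\[
\tfrac12\|\jb{\hbar D_r}^2v_0\|\le\|Pv_0\|+\tfrac14\|\jb r^{-2}v_0\| .
\]
Absorbing the last term gives $\|\jb{\hbar D_z}^2v_0\|\lesssim\hbar N$, and \eqref{bern} bounds $v_0$. By the reflection $r\mapsto-r$, it remains to treat $v_+$.

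Let $\Omega=\{\frac1{10}<\xi<5,\ |\eta|<1\}$, and take a real $\tilde\chi\in C_c^\infty(\{\xi>0\})$ equal to $1$ on $\Omega$. Since $G=\xi^2+\jb r^{-2}\sum h^{jk}\eta_j\eta_k$, the symbol $b=\tilde\chi(\zeta)(\sqrt G-\xi)$ satisfies
\begin{equation}\label{b}
b\in S(\jb r^{-2}),\qquad \partial_\eta^2b\ge\xi^2G^{-3/2}\jb r^{-2}(h^{jk})\gtrsim\jb r^{-2}\quad\text{for }\zeta\in\Omega .
\end{equation}
Lemma \ref{factor} with $m=\jb r$ gives
\begin{equation}\label{first}
(\hbar D_t-\hbar D_r-\Op(b))v_+=\hbar E_+,\qquad \|\jb r^{-1}v_+\|+\|\jb rE_+\|\lesssim N .
\end{equation}

\emph{Step 2: the change of variables.} Fix $k\in\Z$ and introduce coordinates $(\sigma,\rho)$ by
\[
t=k+\tan\sigma,\qquad r=\rho-\tan\sigma,\qquad |\sigma|<\pi/2 .
\]
Then $\rho=r+t-k$, $d\sigma=\cos^2\!\sigma\,dt$, $D_\rho=D_r$ and $D_\sigma=\sec^2\!\sigma\,(D_t-D_r)$. Since $\sec\sigma=\jb{\rho-r}$,
\begin{equation}\label{peetre}
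\jb\rho^{-1}\lesssim\jb r\cos\sigma\lesssim\jb\rho .
\end{equation}
Equation \eqref{first} becomes
\[
(\hbar D_\sigma-\Op(a_0))v_+=\hbar\sec^2\!\sigma\,E_+,\qquad a_0=\sec^2\!\sigma\;b(\rho-\tan\sigma,y,\zeta).
\]
By \eqref{b} and \eqref{peetre}, $a_0\in S(\jb\rho^2)$ and $\partial_\eta^2a_0\gtrsim\jb\rho^{-2}$ for $\zeta\in\Omega$, uniformly in $\sigma$. Let $\omega\in C_c^\infty(\R)$ be real with $\omega(\rho)=\rho$ for $|\rho|\le4$. Then $a=a_0(\sigma,\omega(\rho),y,\zeta)$ satisfies the hypotheses of Lemma \ref{short} on the whole interval $(-\frac\pi2,\frac\pi2)$.

\emph{Step 3: localization in $\rho$.} We use a cutoff that keeps the spectrum compact. Let $0\le\psi_0\in C_c^\infty((-3,3))$ equal $1$ on $[-2,2]$. Let $\varphi\ge0$ be a Schwartz function with $\varphi(0)>0$ and $\operatorname{supp}\hat\varphi\subset[-\frac18,\frac18]$. Put
\[
\psi(\rho)=\int\psi_0(\rho-\hbar\mu)\varphi(\mu)\,d\mu .
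\]
Then $\psi$ is Schwartz uniformly in $\hbar$, and $\psi\gtrsim1$ on $[-1,1]$. For $|\rho|\ge4$, $\psi$ and its derivatives are $O(\hbar\jb\rho^{-4})$. The spectrum of $W=\psi v_+$ at each time lies in $\{\frac18\le\xi\le\frac{33}8,\ |\eta|\le\frac12\}\subset\Omega$. Moreover
\[
(\hbar D_\sigma-\Op(a))W=\hbar\psi\sec^2\!\sigma\,E_++\Op(\psi(a_0-a))v_++[\psi,\Op(a)]v_+ .
\]
The last two operators belong to $\hbar\Op S(\jb\rho^{-2})$: the first because $a=a_0$ for $|\rho|\le4$, the second by \eqref{calc}. Apply Lemma \ref{short}, return to the measure $dt\,dz$, and use \eqref{peetre}:
\[
\begin{split}
\|1_{|\rho|\le1}\jb r^{-2/q}v_+\|_{L^q_tL^p}&\lesssim\|W\|_{L^q_\sigma L^p}\\
&\lesssim\hbar^{-\gamma}\big(\|\jb\rho^{-2}\cos\sigma\,v_+\|+\|\jb\rho^{-2}\sec\sigma\,E_+\|\big)\\
&\lesssim\hbar^{-\gamma}\big(\|\jb\rho^{-1}\jb r^{-1}v_+\|+\|\jb\rho^{-1}\jb rE_+\|\big).
\end{split}
\]
The strips $|r+t-k|\le1$ cover spacetime with bounded overlap, and $\sum_k\jb{r+t-k}^{-2}\lesssim1$. Summing the squares over $k$ and using \eqref{first} completes the proof.
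\end{proof}

\subsection{Summation over the angular frequency}
Let $\Lambda=\jb{\hbar D_y}$.

\begin{proposition}\label{model}
Let $P=\hbar^2(D_t^2-D_r^2-r^{-2}A)$ on $\{r>0\}$, where $(h^{jk})$ is uniformly positive definite and every $(r\partial_r)^i\partial_y^\alpha h^{jk}$ is bounded. Let $v$ have time frequency $\hbar^{-1}$ and support in $\{r\ge1\}$, and write $Pv=\hbar Z$. Then $\|r^{-2/q}v\|_{L^qL^p}\lesssim\hbar^{-\gamma}\mathcal N$, where
\[
\mathcal N=\|r^{-3/2}\Lambda v\|+\|r^{1/2}Z\|+\|r^{-1}\Lambda^{1/2}v\|+\|r\Lambda^{-1/2}Z\| .
\]
\end{proposition}

\begin{proof}
Throughout, $R$ ranges over $1,2,4,\dots$.

\emph{Step 1: one scale.} For any $W$ with time frequency $\hbar^{-1}$, set
\[
N_R(W)=R^{1/2}\|r^{-1}W\|+R^{-1/2}\hbar^{-1}\|rPW\| .
\]
Suppose that $W$ is supported in $\{r\ge R/2\}$, and that it has either support in $\{r\le2R\}$ or spectrum in $\{|\eta|\le\epsilon R\}$. We claim that
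\begin{equation}\label{scale}
\|r^{-2/q}W\|_{L^qL^p}\lesssim\hbar^{-\gamma}N_R(W).
\end{equation}
For $R=1$ this is Lemma \ref{local} or Proposition \ref{far} respectively, after the coefficients are modified away from the support of $W$. In general, apply the case $R=1$ to $W(Rt,Rr,y)$ with $\hbar/R$ in place of $\hbar$. The hypotheses on $h^{jk}$ are invariant under this scaling, and the powers of $R$ agree because $\gamma=\frac12+\frac1q-\frac1p$.

\emph{Step 2: the decomposition.} Let $\theta_R=\theta(2r/R)$ and $\chi_R=\theta_R-\theta_{2R}$. Let $N_R^*$ be defined like $N_R$, with the norms restricted to $S_R=\{R/4\le r\le4R\}$. For any $W$ with time frequency $\hbar^{-1}$, pair $PW$ with $\tilde\chi(r/R)^2W$, where $\tilde\chi\in C_c^\infty((\frac14,4))$ equals $1$ on $[\frac12,2]$. Since $A\ge0$ and $\hbar D_t$ is bounded, this gives
\[
\|\tilde\chi(r/R)\hbar\partial_rW\|\lesssim\|W\|_{L^2(S_R)}+\|PW\|_{L^2(S_R)}\lesssim R^{1/2}N_R^*(W).
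\]
As $[P,\chi]=2\hbar^2(\partial_r\chi)\partial_r+\hbar^2\partial_r^2\chi$ for a function $\chi(r)$, it follows that
\begin{equation}\label{cut}
N_R(\chi_RW)\lesssim N_R^*(W),\qquad N_R(\theta_RW)\lesssim N_R(W).
\end{equation}
Let $\beta\in C_c^\infty(\{|\eta|<1\})$ equal $1$ for $|\eta|\le\frac12$, and let $\beta_{\le R}=\beta(\hbar D_y/\epsilon R)$. Put $\beta_1=\beta_{\le1}$, and $\beta_R=\beta_{\le R}-\beta_{\le R/2}$ for $R\ge2$. Summation by parts gives
\[
v=\sum_R\chi_R(1-\beta_{\le R})v+\sum_R\theta_R\beta_Rv .
\]
Estimate \eqref{scale} applies to every term. The terms of the first sum have boundedly overlapping supports, and those of the second have dyadic frequencies in $y$. By the remark after \eqref{LP} and by \eqref{cut},
\begin{equation}\label{sum}
\hbar^{2\gamma}\|r^{-2/q}v\|^2_{L^qL^p}\lesssim\sum_RN_R^*\big((1-\beta_{\le R})v\big)^2+\sum_RN_R(\beta_Rv)^2 .
\end{equation}

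\emph{Step 3: the two sums.} We have $\Lambda\gtrsim R$ on the range of $1-\beta_{\le R}$. Using \eqref{comm} in $y$ with $k=0$, we get
\[
N_R^*\big((1-\beta_{\le R})v\big)\lesssim\|r^{-3/2}\Lambda v\|_{L^2(S_R)}+\|r^{1/2}Z\|_{L^2(S_R)} .
\]
So the first sum in \eqref{sum} is $O(\mathcal N^2)$. On the range of $\beta_R$ we have $\Lambda\sim R$, so the second sum is at most a constant times
\[
\|r^{-1}\Lambda^{1/2}v\|^2+\|r\Lambda^{-1/2}Z\|^2+\hbar^{-2}\sum_R\|r^{-1}[\hbar^2A,R^{-1/2}\beta_R]v\|^2 .
\]
The last term is the average, over independent random signs, of
\[
\hbar^{-2}\Big\|r^{-1}\Big[\hbar^2A,\sum_R\pm R^{-1/2}\beta_R\Big]v\Big\|^2 .
\]
The multiplier here is a symbol of order $-\frac12$, uniformly in the signs. By \eqref{comm} the expression is $O(\|r^{-1}\Lambda^{1/2}v\|^2)$.
\end{proof}

\section{Strichartz estimates}

\subsection{Frequency localized estimates}

\begin{proposition}\label{freq}
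If $(q,p)$ satisfies \eqref{sharp} and $f=1_{[\lambda,2\lambda]}(\sqrt\HH)f$, then
\[
\|e^{it\sqrt\HH}f\|_{L^q(\R;L^p(M^\circ))}\lesssim\lambda^\gamma\|f\|_{L^2},
\]
uniformly in $\lambda>0$.
\end{proposition}

\begin{proof}
The estimate is invariant under the rescaling of Section \ref{sec:norm}. In the notation of that section, we must show $\|u\|_{L^qL^p}\lesssim\hbar^{-\gamma}$.

First consider $(1-\theta(r))u$. If $\lambda\ge\kappa_0$, the rescaled metric does not depend on $\lambda$. We cut the compact set $\{r\le2\}$ into finitely many coordinate patches and apply Lemma \ref{local} in each. The cutoff errors and lower order terms are bounded by \eqref{led2}. If $\lambda<\kappa_0$, then $\hbar=1$. Bernstein's inequality in $t$, the scale-invariant inequality \eqref{sob} with $p_0=2$ and $\alpha<2$, and \eqref{led2} give
\[
\|(1-\theta)u\|_{L^qL^p}\lesssim\|(1+\HH)(1-\theta)u\|\lesssim1 .
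\]

Next, $J^{1/p-1/2}\sim r^{-2/q}$ by \eqref{sharp}, so $\|\theta u\|_{L^qL^p}\sim\|r^{-2/q}w\|_{L^qL^p(dr\,dy)}$. By a partition of unity on $Y$, it is enough to bound $v=\phi(y)w$ with $\phi$ supported in a chart. Extend the coefficients of $h_r^{-1}$ from $[1,\infty)\times\operatorname{supp}\phi$ so that they satisfy the hypotheses of Proposition \ref{model}. By \eqref{weq},
\[
Pv=\hbar Z,\qquad Z=\phi E+r^{-2}\hbar Xw .
\]
Here $X$ is a first order differential operator in $y$ whose coefficients are supported in $\operatorname{supp}\phi$ and bounded with all $y$-derivatives. Thus $\hbar X:H^1_\hbar\to L^2$ and $\Lambda^{-1/2}\hbar X:H^{1/2}_\hbar\to L^2$ are uniformly bounded. By \eqref{weq} and Proposition \ref{ang},
\[
\mathcal N\lesssim\|rE\|+\|r^{-3/2}w\|_{L^2_{t,r}H^1_\hbar}+\|r^{-1}w\|_{L^2_{t,r}H^{1/2}_\hbar}\lesssim1 .
\]
Proposition \ref{model} completes the proof.
\end{proof}

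\subsection{Homogeneous Strichartz estimates}\label{sec:hom}
We show that for every admissible $(q,p)$ with $p<\infty$,
\begin{equation}\label{hom}
\|e^{\pm it\sqrt\HH}f\|_{L^qL^p}\lesssim\|f\|_{\dot H^s},\qquad s=\frac n2-\frac np-\frac1q .
\end{equation}
By time reversal it suffices to take the plus sign. For the pairs \eqref{sharp}, apply Proposition \ref{freq} to the orthogonal pieces $1_{[2^j,2^{j+1})}(\sqrt\HH)f$ and sum with \eqref{LP}. For $(\infty,2)$ the estimate is trivial. Any other pair comes from one of these by increasing $p$, and \eqref{sob} gives \eqref{hom}.

\begin{remark}
Although Theorem \ref{main} does not require it, \eqref{hom} also holds for $(q,\infty)$ with $2<q<\infty$. Take $p$ large and put $\delta=n/p$. Write $v=e^{-\mu\HH}v+\int_0^\mu\HH e^{-\nu\HH}v\,d\nu$. The heat semigroup bound of Section 2 and analyticity on $L^p$ give
\[
\|v\|_{L^\infty}\lesssim\mu^{-\delta/2}\|v\|_{L^p}+\mu^{\delta/2}\|\HH^\delta v\|_{L^p}
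\]
for all $\mu>0$, so $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^p}\|\HH^\delta v\|_{L^p}$. Now use H\"older's inequality in $t$ and \eqref{hom} for the admissible pairs $(q_\pm,p)$ with $1/q_\pm=1/q\pm\delta$.
\end{remark}

\subsection{Inhomogeneous Strichartz estimates}
We conclude by the usual argument, as in \cite{Zh}. Conditions \eqref{adm} and \eqref{gap} give
\[
s=\frac n2-\frac np-\frac1q\ge\frac{n+1}{(n-1)q},\qquad 1-s=\frac n2-\frac n{\tilde p}-\frac1{\tilde q}\ge\frac{n+1}{(n-1)\tilde q}.
\]
Hence $0\le s\le1$, and adding the inequalities shows $\frac1q+\frac1{\tilde q}<1$, that is, $\tilde q'<q$. If $p=\infty$, then $s\le1$ forces $(q,n)=(2,3)$, which is excluded. So $p<\infty$, and likewise $\tilde p<\infty$.

Extend $F$ by zero outside $I$ and write
\[
u(t)=\cos(t\sqrt\HH)u_0+\frac{\sin(t\sqrt\HH)}{\sqrt\HH}u_1+\int_0^t\frac{\sin((t-t')\sqrt\HH)}{\sqrt\HH}F(t')\,dt' .
\]
The first two terms are bounded by \eqref{hom} and the spectral theorem. The dual of \eqref{hom} for $(\tilde q,\tilde p)$ is
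\begin{equation}\label{dual}
\Big\|\int_\R e^{\mp it'\sqrt\HH}\HH^{-1/2}F(t')\,dt'\Big\|_{\dot H^s}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde p'}} .
\end{equation}
Applied to the restrictions of $F$ to intervals, this bounds the third term in $\dot H^s$. It also shows that this term is continuous in $t$, because $\tilde q'<\infty$.

Composing \eqref{dual} with \eqref{hom} bounds the third term in $L^qL^p$ when $\int_0^t$ is replaced by $\int_\R$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^{\tilde q'}_t$ to $L^q_t$, with $\tilde q'<q$ and values in Banach spaces, stays bounded when its kernel is restricted to $t'<t$ or to $t'>t$. We apply it to $1_{\pm t'>0}F$. To make the kernel bounded and continuous from $L^{\tilde p'}$ to $L^p$, we first insert $1_{[1/j,j]}(\HH)$ and then let $j\to\infty$. This bounds the third term in $L^qL^p$ and proves Theorem \ref{main}. \qed

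\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962).

\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Global in time Strichartz inequalities on asymptotically flat manifolds with temperate trapping}, arXiv:1602.06287.

\bibitem{BR} J.-M. Bouclet and J. Royer, \emph{Sharp low frequency resolvent estimates on asymptotically conical manifolds}, Comm. Math. Phys. 335 (2015); arXiv:1401.4316.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

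\bibitem{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014).

\bibitem{FW} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with angular regularity and their applications}, Forum Math. 23 (2011).

\bibitem{Fr} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980).

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995).

\bibitem{GHS} C. Guillarmou, A. Hassell and A. Sikora, \emph{Resolvent at low energy III: the spectral measure}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{GLNY} Z. Guo, J. Li, K. Nakanishi and L. Yan, \emph{On the boundary Strichartz estimates for wave and Schr\"odinger equations}, J. Differential Equations 265 (2018).

\bibitem{HTW} A. Hassell, T. Tao and J. Wunsch, \emph{A Strichartz inequality for the Schr\"odinger equation on non-trapping asymptotically conic manifolds}, Comm. Partial Differential Equations 30 (2005); arXiv:math/0312225.

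\bibitem{HW} A. Hassell and J. Wunsch, \emph{The semiclassical resolvent and the propagator for non-trapping scattering metrics}, Adv. Math. 217 (2008).

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds}, Anal. PDE 9 (2016).

\bibitem{JZ} Q. Jia and J. Zhang, \emph{The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations}, arXiv:2606.09280.

\bibitem{Kap} L. Kapitanski, \emph{Some generalizations of the Strichartz--Brenner inequality}, Leningrad Math. J. 1 (1990).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012).

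\bibitem{Mi} H. Mizutani, \emph{Strichartz estimates for Schr\"odinger equations on scattering manifolds}, Comm. Partial Differential Equations 37 (2012).

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993).

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations 25 (2000).

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977).

\bibitem{Tao} T. Tao, \emph{A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications}, New York J. Math. 15 (2009).

\bibitem{Va} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985).

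\bibitem{Zh} J. Zhang, \emph{Strichartz estimates and nonlinear wave equation on nontrapping asymptotically conic manifolds}, Adv. Math. 271 (2015); arXiv:1310.4564.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\bibitem{DC} \emph{Strichartz estimates for the massless Dirac--Coulomb equation}, preprint, arXiv:2612.26605.

\end{thebibliography}
\end{document}
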